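\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Des}{\operatorname{Des}}
\newcommand{\CC}{\mathbb{C}}

\title{The equivariant homotopy type of rank-selected subword order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the $S_n$-equivariant homotopy type of every finite rank-selected subposet of subword order on $n$ letters. For $p$ ranks, it is the $p$-fold join of the alphabet with spheres attached, and $S_n$ permutes the spheres as it permutes an explicit multiset of normal words. Hence the integral homology is the direct sum of the $p$th tensor power of the reflection representation and a permutation module.

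This proves, for all rank sets, Sundaram's conjectures that the complex homology is a nonnegative combination of tensor powers of the reflection representation, and that it becomes $h$-positive when one copy of that representation is added or removed. All coefficients receive combinatorial interpretations. The first conjecture holds over a commutative ring exactly when $n$ is invertible in it.

We also show that Sundaram's duality between deleting rank $r$ and deleting rank $k-r$ comes from an equivariant homotopy equivalence, which in general cannot be chosen simplicial.
\end{abstract}
\maketitle

\section{Introduction}

Fix an alphabet $A$ with $n\ge2$ letters. For words $u,v\in A^*$, write $u\le v$ when $u$ is a subsequence of $v$. This is \emph{subword order}, and it is graded by length. For a finite set $T$ of positive integers, let $\Delta_T=\Delta_T(A)$ be the order complex of the poset of words whose length lies in $T$. Unless stated otherwise, $T$ is nonempty and
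\[p=|T|,\qquad k=\max T.\]
Farmer \cite{F} computed the homology for $T=[1,k]$. Bj\"orner \cite{Bj} proved that subword order is shellable, so that every $\Delta_T$ is homotopy equivalent to a wedge of $(p-1)$-spheres.

Permuting the letters makes $\tilde H(T;K)=\tilde H_{p-1}(\Delta_T;K)$ an $S_n$-module, for any commutative ring $K\neq0$. Let $R=R_K$ be the kernel of the augmentation $KA\to K$. Thus $R_\CC$ is the reflection representation $S_{(n-1,1)}$. Stanley showed that $\tilde H([1,k];\CC)\cong R^{\otimes k}$ \cite[Theorem 4]{Bj}. Arbitrary rank sets were studied by Sundaram \cite{Su}, following the theory of \cite{St}; for the related poset of injective words see Athanasiadis \cite{At}. By \cite[Theorem 2]{Su}, $\tilde H(T;\CC)$ is an \emph{integer} combination of positive tensor powers of $R$, and the Frobenius characteristic of $\tilde H(T;\CC)+(-1)^pR$ is an \emph{integer} combination of the functions $h_1^rh_{n-r}$, $r\ge 2$. Sundaram conjectured that no negative coefficients are needed.

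\begin{conj}[\cite{Su}]\label{c1}
For every $T$, the module $\tilde H(T;\CC)$ is a direct sum of positive tensor powers of $S_{(n-1,1)}$.
\end{conj}

\begin{conj}[\cite{Su}]\label{c2}
For every $T$, the Frobenius characteristic of $\tilde H(T;\CC)+(-1)^pS_{(n-1,1)}$ is a nonnegative integer combination of the $h_1^rh_{n-r}$ with $r\ge2$.
\end{conj}

Both are proved in \cite{Su} when $T$ is an interval, when $T$ is $[1,k]$ with one rank removed, and when $|T|=2$. To our knowledge the general case has remained open. The same paper finds that removing rank $r$ or rank $k-r$ from $[1,k]$ gives isomorphic homology modules, and asks for a combinatorial map inducing an $S_n$-homotopy equivalence \cite[Question 3]{Su}.

In this paper we prove both conjectures by determining the equivariant homotopy type of $\Delta_T$. The answer is stated in terms of the following sequences.

\begin{defn}\label{codes}
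A \emph{code} of length $k$ is an integer sequence $e=(e_1,\dots,e_k)$ with $0\le e_i\le i$. Put $e_{k+1}=0$ and
\[\Des(e)=\{i\in[1,k]: e_i>0\text{ and }e_i\ge e_{i+1}\}.\]
Let $b_j(T)$ be the number of codes of length $k$ with $\Des(e)=T$ and exactly $j$ nonzero entries. Let $d_j(T)$ count those among them which have an entry $\ge2$, the first such entry being immediately preceded by $0$.
\end{defn}

A word is \emph{normal} if adjacent letters are distinct. Let $N_j$ be the $S_n$-set of normal words of length $j$, and let $C_T$ be the disjoint union of $d_j(T)$ copies of $N_{j+1}$, over all $j$. Let $J_p=A*\cdots*A$ be the join of $p$ copies of the discrete space $A$, with the diagonal action. Our results are the following three theorems.

\begin{thm}\label{main}
The complex $\Delta_T$ is $S_n$-homotopy equivalent to the space $Y_T$ obtained from $J_p$ by attaching one $(p-1)$-sphere for each $c\in C_T$, at the vertex of the first join factor given by the first letter of $c$. Here $S_n$ acts on $C_T\times S^{p-1}$ through $C_T$ alone.
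\end{thm}

Write $S(j,r)$ for the Stirling numbers of the second kind. Write $g(p,r)$ for the number of partitions of $\mathbb Z/p\mathbb Z$ into $r$ blocks in which $i$ and $i+1$ never share a block; in particular $g(1,r)=0$.

\begin{thm}\label{modules}
Let $K\ne 0$ be a commutative ring.
\begin{enumerate}
\item There is an isomorphism of $KS_n$-modules
\[\tilde H(T;K)\cong R^{\otimes p}\oplus\bigoplus_{j=p}^{k-1}d_j(T)\,KN_{j+1}.\]
\item If $n$ is invertible in $K$, then
\[\tilde H(T;K)\cong\bigoplus_{j=p}^{k}b_j(T)\,R^{\otimes j},\]
and all these multiplicities are positive. If $n$ is not invertible in $K$, then $\tilde H(\{3\};K)$ is not a direct sum of tensor powers of $R$.
\item The Frobenius characteristic of $\tilde H(T;\CC)+(-1)^pS_{(n-1,1)}$ is
\[\sum_{r=2}^{n}\Bigl(g(p,r)+\sum_{j=p}^{k-1}d_j(T)\,S(j,r-1)\Bigr)h_1^rh_{n-r}.\]
\end{enumerate}
In particular, Conjectures \ref{c1} and \ref{c2} are true.
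\end{thm}

\begin{thm}\label{duality}
\begin{enumerate}
\item $\Delta_T$ and $\Delta_{T'}$ are $S_n$-homotopy equivalent if and only if $|T|=|T'|$ and $\tilde H(T;\CC)\cong\tilde H(T';\CC)$.
\item For $1\le r\le k-1$, the complexes $\Delta_{[1,k]\setminus\{r\}}$ and $\Delta_{[1,k]\setminus\{k-r\}}$ are $S_n$-homotopy equivalent.
\item If moreover $2r\ne k$ and $n\ge k+2$, then no $S_n$-equivariant simplicial map between these two complexes is a homotopy equivalence.
\end{enumerate}
\end{thm}

Section \ref{prelim} collects the topological tools, and Section \ref{sec:codes} the facts about codes. In Section \ref{sec:shell} we construct a shelling that depends on the choice of a single letter. In Section \ref{sec:homotopy} we use these shellings, one for each letter, to compare $\Delta_T$ with $\Delta_{T\setminus\{k\}}*A$ and prove Theorem \ref{main}. The last two sections prove Theorems \ref{modules} and \ref{duality}.

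\section{Subword order and group actions}\label{prelim}

The empty word is denoted by $\varepsilon$, and $\Delta_\emptyset$ is the empty space. For a subgroup $H\le S_n$, let $A^H$ be the set of letters fixed by $H$. The action preserves length, so a chain that is fixed setwise is fixed pointwise. Hence
\begin{equation}\label{fixed}
\Delta_T(A)^H=\Delta_T(A^H).
\end{equation}
For cyclic $H$, this observation underlies the character computations in \cite{Bj} and \cite{Su}. We shall use it for all subgroups, and so alphabets with $0$ or $1$ letters will also occur.

Let $G$ be a finite group. We use the following standard facts; see \cite[Chapters I and II]{tD} for the first three.
\begin{description}
\item[a] (Burnside.) Finite $G$-sets $C,C'$ are isomorphic if $|C^H|=|C'^H|$ for all $H\le G$.
\item[b] (Equivariant Whitehead theorem.) A $G$-map of $G$-CW complexes is a $G$-homotopy equivalence if it is a homotopy equivalence on the $H$-fixed sets for all $H\le G$.
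\item[c] Let $Y$ be a $G$-CW complex, $C$ a finite $G$-set, and $\varphi:C\times S^{q-1}\to Y$ a $G$-map, where $G$ acts trivially on spheres and discs and $S^{-1}=\emptyset$. The $G$-homotopy type of $Y\cup_\varphi(C\times D^q)$ is unchanged if $\varphi$ is replaced by a $G$-homotopic map. It is also unchanged if $(Y,\varphi)$ is replaced by $(Y',f\varphi)$ for a $G$-homotopy equivalence $f:Y\to Y'$. Moreover, $\varphi$ is $G$-homotopic to a map into the $(q-1)$-skeleton of $Y$.
\item[d] A \emph{shelling} of a nonempty pure simplicial complex is an ordering of its facets such that the faces of each facet $c$ lying in no earlier facet form an interval $[\rho(c),c]$. Removing the interiors of the facets with $\rho(c)=c$ leaves a contractible complex, since the remaining facets collapse in reverse order onto the first. So the complex is homotopy equivalent to a wedge of spheres, one for each removed facet.
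\end{description}

We call $X$ a \emph{$q$-extension of $Y$, indexed by $C$}, if $X$ is $G$-homotopy equivalent to some $Y\cup_\varphi(C\times D^q)$. By (c), $Y$ may be replaced here by any $G$-homotopy equivalent complex. Also by (c), a $q$-extension of a $q$-extension of $Y$ is a $q$-extension of $Y$, because the second attaching map can be moved into $Y$.

\begin{lem}\label{unique}
Two $(p-1)$-extensions of $J_p$ indexed by isomorphic $S_n$-sets are $S_n$-homotopy equivalent.
\end{lem}

\begin{proof}
For $p=1$ both are equivalent to $A\sqcup C$, where $C$ is the indexing set. Let $p\ge2$. On an orbit of $C$ with stabiliser $H$, an attaching map amounts to a map $S^{p-2}\to J_p^H$. The target is the $p$-fold join of $A^H$. It is nonempty, since it receives a map, and so it is $(p-2)$-connected. Any two attaching maps are therefore equivariantly homotopic, and (c) applies.
\end{proof}

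\section{Codes and their descents}\label{sec:codes}

Put $\beta_T(x)=\sum_j b_j(T)x^j$.

\begin{lem}\label{toggle}
We have
\begin{equation}\label{betad}
\beta_T(x)=x^p+(1+x)\sum_j d_j(T)x^j.
\end{equation}
Moreover $b_j(T)>0$ exactly for $p\le j\le k$, and $d_j(T)>0$ exactly for $p\le j\le k-1$.
\end{lem}

\begin{proof}
If all entries of a code are $0$ or $1$, its descents are the positions of the $1$s. So exactly one such code has descent set $T$, and it contributes $x^p$.

In any other code, let $e_t$ be the first entry $\ge2$, so that $t\ge2$. Switch $e_{t-1}$ between $0$ and $1$. For both values $t-1$ is not a descent, and $t-2$ (if positive) is a descent exactly when $e_{t-2}=1$. This involution therefore preserves the descent set. It pairs each code counted by $d_j(T)$ with a code having $j+1$ nonzero entries, which proves \eqref{betad}.

Entries at descents are nonzero, so $b_j(T)$ and $d_j(T)$ vanish outside the stated ranges. Now let $T=\{s_1<\dots<s_p\}$, $s_0=0$ and $p\le j\le k$. Choose integers $1\le l_i\le s_i-s_{i-1}$ with sum $j$. Fill the positions $s_{i-1}+1,\dots,s_i$ with $0,\dots,0,1,2,\dots,l_i$. The resulting code is counted by $b_j(T)$. If $j>p$, its partner under the involution is counted by $d_{j-1}(T)$.
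\end{proof}

\begin{lem}\label{top}
The number $b_k(T)$ counts the permutations of $[1,k]$ with descent set $T\setminus\{k\}$.
\end{lem}

\begin{proof}
The rule $e_i=|\{h\le i:\tau_h\le\tau_i\}|$ is a bijection from permutations $\tau$ to codes without zeros. For $i<k$ we have $\tau_i>\tau_{i+1}$ exactly when $e_i\ge e_{i+1}$. Finally, $k$ is a descent of every code without zeros.
\end{proof}

\begin{ex}
The codes with descent set $\{1,3\}$ are $101$, $102$, $103$, $112$, $113$. Those with descent set $\{2,3\}$ are $011$, $021$, $022$, $121$, $122$. In both cases $\beta_T(x)=3x^2+2x^3$ and $d_2(T)=2$. For $T=\{2,4\}$ one finds
\[\beta_T(x)=8x^2+12x^3+5x^4=x^2+(1+x)(7x^2+5x^3).\]
\end{ex}

\section{A shelling based at one letter}\label{sec:shell}

In this section $A$ is any nonempty finite alphabet, and a letter $a\in A$ is fixed. Labelling a cover by the position of the extra letter is the idea of Bj\"orner's shelling \cite{Bj}; see also Viennot's enumeration of maximal chains \cite{V}. The variant below treats all letters other than $a$ alike.

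Let $u\le v$. Read $v$ from left to right, comparing it with the infinite word $ua^\infty=uaaa\cdots$. A position of $v$ is a \emph{hit} if its letter equals the first letter of $ua^\infty$ not used by earlier hits. Otherwise it is a \emph{miss}. Greedy matching finds the leftmost embedding of $u$, so the hits spell $ua^m$ for some $m\ge0$. Let $D(u,v)$ be the set of misses.

Suppose that $v$ covers $u$. Then either $v=ua$, and we put $\lambda(u,v)=0$, or $D(u,v)=\{t\}$ for some $t$, and we put $\lambda(u,v)=t$. The label is $t\ge1$ exactly when $v$ arises from $u$ by inserting, in position $t$, a letter different from the $t$th letter of $ua^\infty$. Consequently:
\begin{itemize}
\item $u$ is determined by $v$ and $\lambda(u,v)$;
\item a word of length $i-1$ has one upper cover with label $0$, and $|A|-1$ upper covers with label $t$ for each $t\in[1,i]$.
\end{itemize}
Thus the labels on a saturated chain from $\varepsilon$ to a word of length $k$ form a code. Each code with $j$ nonzero entries arises from exactly $(|A|-1)^j$ chains.

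A saturated chain is \emph{rising} if its labels, read upwards, are $0,\dots,0,t_1,\dots,t_l$ with $0<t_1<\dots<t_l$. Either part may be empty.

\begin{lem}\label{rising}
Let $u<v$.
\begin{enumerate}
\item There is exactly one rising chain from $u$ to $v$. Its nonzero labels are the elements of $D(u,v)$.
\item If $v'\ge u$ is covered by $v$ and is not on this chain, then $\lambda(v',v)$ is smaller than the last label of the chain.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A rising chain from $u$ first appends some copies of $a$, and then inserts letters in positions $t_1<\dots<t_l$. Later insertions do not move earlier ones. The $i$th inserted letter differs from letter number $t_i-i+1$ of $ua^\infty$. Hence the misses of the final word are exactly $t_1,\dots,t_l$, and the final word determines the chain. Conversely, if the hits of $v$ spell $ua^m$, then appending $a^m$ to $u$ and inserting the missed letters from left to right gives a rising chain to $v$.

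(2) The last label is $\max(D(u,v)\cup\{0\})$. Since $v'$ is determined by $v$ and $t=\lambda(v',v)$, it suffices to show that $t$ does not exceed this number. Suppose it does. Then $t\ge1$, and all positions $\ge t$ of $v$ are hits for the pair $(u,v)$.

Write $v=yz$ with $|y|=t-1$. Then $v'=yz'$, where $z'$ is $z$ without its first letter. That letter differs from the first letter of $z'a$, so $z$ is not a power of $a$. Let $z_0$ be the prefix of $z$ ending at its last letter other than $a$. All positions in $z$ are hits, so $u=u'z_0a^q$ for some $q\ge0$, where $u'$ is spelled by the hits in $y$. By greediness, $u'$ is the longest prefix of $u$ that is a subword of $y$. Therefore $u\le yz'$ forces $z_0\le z'$. This is impossible: $z_0$ does not end in $a$, while every letter of $z'$ in a position $\ge|z_0|$ equals $a$.
\end{proof}

Let $\sigma(w)$ be the sum of the positions of the letters of $w$ other than $a$. An embedding moves letters weakly to the right, so
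\begin{equation}\label{sigma}
u\le v\ \Longrightarrow\ \sigma(u)\le\sigma(v),\quad\text{with equality only if }v=ua^{|v|-|u|}.
\end{equation}

Let $f$ be a face of $\Delta_T$, possibly empty. Join consecutive words of $f\cup\{\varepsilon\}$ by rising chains, and continue from the largest one by appending copies of $a$ until length $k$ is reached. Call this saturated chain $\hat f$, and call its code $e(f)$. Let $\bar f$ be the facet of $\Delta_T$ formed by the words of $\hat f$ with length in $T$.

A segment of a code has no descent before its last position exactly when it has the rising form. Since $e_{k+1}=0$, a final segment has no descent at all exactly when it consists of zeros. By Lemma \ref{rising}(1), $\hat f$ is therefore the \emph{only} saturated chain from $\varepsilon$ to length $k$ that contains $f$ and whose descents are all lengths of words of $f$.

For a facet $c$, let $\rho_a(c)$ be the set of words of $c$ whose length lies in $\Des(e(c))$. The uniqueness just noted has two consequences. First, $c\mapsto\hat c$ is a bijection from the facets onto the saturated chains from $\varepsilon$ to length $k$ whose descents lie in $T$. Second,
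\begin{equation}\label{interval}
\bar f=c\iff\rho_a(c)\subseteq f\subseteq c,
\end{equation}
and in that case $\hat f=\hat c$.

Order the facets by increasing value of $\sigma$ on the top word. Break ties by decreasing lexicographic order of the reversed code $(e_k,\dots,e_1)$, and break any remaining ties arbitrarily.

\begin{prop}\label{shelling}
This order is a shelling of $\Delta_T(A)$, in which the first facet containing a face $f$ is $\bar f$, and $\rho=\rho_a$. Hence $\Delta_T(A)$ is homotopy equivalent to a wedge of $\beta_T(|A|-1)$ spheres of dimension $p-1$.
\end{prop}

\begin{proof}
Let $c\ne\bar f$ be a facet containing $f$. We show that $\bar f$ precedes $c$.

Suppose that their top words differ. Then the top word of $\bar f$ is $ua^m$, where $u$ is the largest word of $f\cup\{\varepsilon\}$. The top word $w$ of $c$ satisfies $w\ge u$ and $w\ne ua^m$. By \eqref{sigma}, $\sigma(ua^m)=\sigma(u)<\sigma(w)$.

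Suppose that their top words agree. Let $v$ be the shortest word from which $\hat f$ and $\hat c$ coincide upwards. Let $u$ be the largest word of $f\cup\{\varepsilon\}$ that is shorter than $v$. The part of $\hat f$ from $u$ to $v$ is rising. The word of $\hat c$ just below $v$ is $\ge u$ and does not lie on $\hat f$. By Lemma \ref{rising}(2), $e(f)$ exceeds $e(c)$ in position $|v|$, and the two codes agree in all later positions. So again $\bar f$ precedes $c$.

By \eqref{interval}, the order is a shelling with $\rho=\rho_a$. The facets with $\rho_a(c)=c$ correspond to the saturated chains with descent set exactly $T$, and there are $\beta_T(|A|-1)$ of these.
\end{proof}

Let $F_a$ be the subcomplex of $\Delta_T(A)$ obtained by discarding the words of length $k$ that do not end in $a$. Let $F_a^\circ$ be obtained from $F_a$ by removing the facets $c$ with $\rho_a(c)=c$.

\begin{lem}\label{fibre}
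The complex $F_a^\circ$ is contractible.
\end{lem}

\begin{proof}
If a face $f$ has no word of length $k$, then the top word of $\bar f$ ends in $a$. So $f\in F_a$ always implies $\bar f\in F_a$. Hence $F_a$ is pure, and the order of Proposition \ref{shelling} restricts to a shelling of $F_a$ with the same map $\rho_a$. Now apply (d).
\end{proof}

\section{The equivariant homotopy type}\label{sec:homotopy}

We now let the letter $a$ vary. The argument is in the spirit of the fibre theorems of Bj\"orner, Wachs and Welker \cite{BWW}, applied to the map that records the last letter of a word.

Put $T^-=T\setminus\{k\}$. Let $\Gamma(A)$ be the set of facets $c$ of $\Delta_T(A)$ such that $\rho_a(c)=c$, where $a$ is the last letter of the top word of $c$. A permutation $g$ carries the labelling based at $a$ to the labelling based at $g(a)$. Hence $\Gamma(A)$ is $S_n$-invariant.

\begin{prop}\label{peel}
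Let
\[\pi:\Delta_T(A)\setminus\Gamma(A)\longrightarrow\Delta_{T^-}(A)*A\]
be the simplicial map that fixes the words of length less than $k$ and sends each word of length $k$ to its last letter, in the join factor $A$. Then $\pi$ is an $S_n$-homotopy equivalence. Consequently $\Delta_T$ is a $(p-1)$-extension of $\Delta_{T^-}*A$.
\end{prop}

\begin{proof}
We first show that $\pi$ is an ordinary homotopy equivalence for every finite alphabet. For the empty alphabet both spaces are empty. Otherwise the source is the union of the complexes $F_a^\circ$, and the target is the union of the cones $\Delta_{T^-}*\{a\}$. In each union, all members contain $\Delta_{T^-}$, and any two of them meet exactly in $\Delta_{T^-}$.

By Lemma \ref{fibre}, $\pi:F_a^\circ\to\Delta_{T^-}*\{a\}$ is a map of contractible complexes, and so it is a homotopy equivalence. It is the identity on $\Delta_{T^-}$, so it is a homotopy equivalence relative to $\Delta_{T^-}$ \cite[Proposition 0.19]{Ha}. The homotopy inverses and the homotopies for the various letters $a$ therefore glue together.

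The map $\pi$ is clearly equivariant. Let $H\le S_n$ and $B=A^H$. For $a\in B$, labels and rising chains between words of $B^*$ are the same whether computed in $B^*$ or in $A^*$. Thus $\Gamma(A)^H=\Gamma(B)$. By \eqref{fixed}, the restriction of $\pi$ to the $H$-fixed sets is the map $\pi$ for the alphabet $B$. So (b) proves the first assertion.

The vertices of every facet are ordered by length, and $S_n$ respects this order. Hence putting back the facets in $\Gamma(A)$ is an attachment of $\Gamma(A)\times D^{p-1}$, as in (c).
\end{proof}

\begin{prop}\label{extension}
The complex $\Delta_T$ is a $(p-1)$-extension of $J_p$.
\end{prop}

\begin{proof}
We use induction on $p$. The case $p=1$ is contained in Proposition \ref{peel}. For $p\ge2$, assume that $\Delta_{T^-}$ is $S_n$-homotopy equivalent to
\[Y=J_{p-1}\cup_\varphi(C\times D^{p-2}).\]
By Proposition \ref{peel}, it suffices to show that $Y*A$ is a $(p-1)$-extension of $J_p=J_{p-1}*A$.

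The stabiliser of any $c\in C$ has a fixed point in $Y$, and hence in $\Delta_{T^-}$. So it fixes a letter. We may therefore choose an equivariant map $\alpha:C\to A$.

Let $Z\subseteq Y*A$ be the union of $J_p$ and the cones with apex $\alpha(c)$ over the closed cells $c\in C$. Each such cone $D^{p-2}*\{\alpha(c)\}$ is attached to $J_p$ along $S^{p-3}*\{\alpha(c)\}$, and deformation retracts onto that subspace. Using the same retraction for every $c$, we see that $Z$ deformation retracts equivariantly onto $J_p$.

The remaining cells of $Y*A$ are the cones over the cells $c$ with apex $b\ne\alpha(c)$. They have dimension $p-1$, their boundaries lie in $Z$, and $S_n$ permutes them as it permutes the pairs $(c,b)$. Hence $Y*A$ is a $(p-1)$-extension of $Z$, and so of $J_p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{extension}, $\Delta_T$ is a $(p-1)$-extension of $J_p$ indexed by some $S_n$-set $C$. Let $H\le S_n$ and $m=|A^H|$.

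If $m=0$, then $\Delta_T^H$ is empty, and hence so is $C^H$. If $m\ge1$, compare the reduced Euler characteristics of the $H$-fixed sets. The join $J_p^H$ is homotopy equivalent to a wedge of $(m-1)^p$ spheres of dimension $p-1$. So \eqref{fixed} and Proposition \ref{shelling} give
\[\beta_T(m-1)=(m-1)^p+|C^H|.\]
By \eqref{betad}, in both cases
\begin{equation}\label{marks}
|C^H|=\sum_j d_j(T)\,m(m-1)^j=|C_T^H|,
\end{equation}
because there are $m(m-1)^j$ normal words of length $j+1$ on $m$ letters. By (a), $C\cong C_T$.

The space $Y_T$ is the $(p-1)$-extension of $J_p$, indexed by $C_T$, in which each cell has a constant attaching map. (For $p=1$, attaching a $0$-sphere adds one isolated point.) Lemma \ref{unique} completes the proof.
\end{proof}

\section{Tensor powers of the reflection representation}

We first relate normal words to tensor powers. Over $\CC$, the following decomposition appears in \cite[Section 7]{Su} as a description of Whitney homology.

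\begin{lem}\label{normal}
For every $K$ we have $KN_{j+1}\cong KA\otimes R^{\otimes j}$. If $n$ is invertible in $K$, then $KN_{j+1}\cong R^{\otimes j}\oplus R^{\otimes(j+1)}$.
\end{lem}

\begin{proof}
Consider the equivariant linear map
\[a_0a_1\cdots a_j\longmapsto a_0\otimes(a_1-a_0)\otimes\cdots\otimes(a_j-a_{j-1}).\]
For each letter $a$, the elements $b-a$ with $b\ne a$ form a basis of $R$. By induction on $j$, the images of the normal words form a basis of $KA\otimes R^{\otimes j}$. If $n$ is invertible, then $KA=K\cdot\sum_{a\in A} a\,\oplus R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modules}]
(1) The top reduced homology of $Y_T$ is the direct sum of that of $J_p$ and the free module on the fundamental classes of the attached spheres. The first summand is $\tilde H_0(A;K)^{\otimes p}=R^{\otimes p}$, and the second is $KC_T$. The range of $j$ is given by Lemma \ref{toggle}.

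(2) If $n$ is invertible, combine (1) with Lemmas \ref{normal} and \ref{toggle}.

Suppose that $n$ is not invertible and that $V=\tilde H(\{3\};K)$ is a direct sum of tensor powers of $R$. Here $V$ is the kernel of the augmentation of the free $K$-module on the words of length $3$. Both $V$ and $R$ commute with change of rings. After reducing modulo a maximal ideal containing $n$, we may assume that $K$ is a field of characteristic $\ell$ dividing $n$.

Let $g\in S_n$ be a product of $n/\ell$ disjoint $\ell$-cycles. The group $\langle g\rangle$ acts freely on the words of length $3$. So $g$ acts on $V$ with one Jordan block of size $\ell-1$, and all other blocks of size $\ell$. On any $R^{\otimes j}$ it has at least one block of size less than $\ell$, since $\ell\nmid(n-1)^j$. Thus the direct sum has a single summand, and $n^3-1=(n-1)^j$ for some $j$.

This fails for $n=2$. For $n\ge3$ it forces $j\ge2$, so that $n-1$ divides $n^2+n+1$ and hence divides $3$. Then $n=4$, but $63$ is not a power of $3$. This contradiction proves (2).

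(3) Let $Z_p$ be the set of normal words of length $p$ whose first and last letters differ, so that $Z_1=\emptyset$. Let $z_p(m)$ be the number of such words on $m$ letters. For $p\ge2$, deleting the last letter is a bijection from $N_p\setminus Z_p$ to $Z_{p-1}$. Hence $z_p(m)+z_{p-1}(m)=m(m-1)^{p-1}$, and induction gives
\[z_p(m)=(m-1)^p+(-1)^p(m-1),\]
the classical chromatic polynomial of a cycle. A permutation with $m$ fixed letters has trace $m-1$ on $R_\CC$. Therefore $R^{\otimes p}+(-1)^pR=\CC Z_p$ as virtual modules. By (1), $\tilde H(T;\CC)+(-1)^pR$ is the permutation module on $Z_p\sqcup C_T$.

Every word in this set uses at least two letters. The orbit of a word with exactly $r$ distinct letters has Frobenius characteristic $h_1^rh_{n-r}$. Such an orbit is specified by the partition of the positions into $r$ blocks of equal letters. So $Z_p$ has $g(p,r)$ such orbits. The set $N_{j+1}$ has one for each partition of $[1,j+1]$ into $r$ blocks with no two consecutive integers in a block, and there are $S(j,r-1)$ of these \cite[Section 7]{Su}. This gives the stated formula.
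\end{proof}

\begin{rk}
A code has only zeros after its last descent. So, with $\beta_\emptyset=1$, summing over all codes of length $k$ gives
\[\sum_{U\subseteq[1,k]}\beta_U(x)=\prod_{i=1}^k(1+ix).\]
Thus the multiplicities $b_j(U)$ refine the Stirling numbers of the first kind, which govern the action on maximal chains in \cite[Section 5]{Su}.
\end{rk}

\section{Deleting one rank: the duality}

\begin{proof}[Proof of Theorem \ref{duality}]
(1) The reduced homology of $\Delta_T$ is nonzero and concentrated in degree $|T|-1$. So the conditions are necessary.

Conversely, assume that they hold. Let $H\le S_n$ and $m=|A^H|$. Since $m\neq n-1$, some $g\in S_n$ has exactly $m$ fixed letters. By Theorem \ref{modules}(1) and \eqref{marks}, the trace of $g$ on $\tilde H(T;\CC)$ is $(m-1)^p+|C_T^H|$. The same holds for $T'$. Hence $C_T\cong C_{T'}$ by (a), and Theorem \ref{main} and Lemma \ref{unique} give the equivalence.

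(2) Let $T=[1,k]\setminus\{r\}$, so that $p=k-1$. By Lemma \ref{toggle}, the only nonzero $d_j(T)$ is $d_{k-1}(T)=b_k(T)$. By Lemma \ref{top}, this is the number of permutations of $[1,k]$ whose only ascent is at $r$, namely $\binom kr-1$. So $C_T$ consists of $\binom kr-1$ copies of $N_k$. The space $Y_T$ is thus unchanged when $r$ is replaced by $k-r$.

(3) Put $T=[1,k]\setminus\{r\}$ and $T'=[1,k]\setminus\{k-r\}$. The hypotheses are symmetric in $r$ and $k-r$, and they imply $k\ge3$. Suppose that an equivariant simplicial map $\psi:\Delta_T\to\Delta_{T'}$ is surjective on top homology with complex coefficients. Call a word \emph{injective} if its letters are distinct, and fix an injective word $w'$ of length $k$.

We claim that every facet $c'$ of $\Delta_{T'}$ with top word $w'$ occurs in a top-dimensional cycle. The link of $w'$ is the order complex of the Boolean lattice of rank $k$, restricted to the ranks $T'\setminus\{k\}$. Its top reduced homology has dimension $\binom kr-1>0$ \cite{St}, and its automorphism group is transitive on facets. So $c'\setminus\{w'\}$ occurs in some top-dimensional reduced cycle $z$ of the link. Choose a letter $a$ other than the last letter of $w'$. By Lemma \ref{fibre} applied to $T'$, the cycle $z$ bounds in $F_a^\circ$, which does not contain $w'$. It also bounds the cone over $z$ with apex $w'$. The difference of these two chains proves the claim.

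Top homology is the space of top cycles, so each such facet $c'$ is the image under $\psi$ of a facet of $\Delta_T$.

Next, a vertex $u$ of $\Delta_T$ omits at least two letters, since $n\ge k+2$. Every permutation of the omitted letters fixes $u$, and hence fixes $\psi(u)$. So each letter of $\psi(u)$ occurs in $u$. The injective words of a given length $s\in T$ form one orbit. Hence there are positions $t_1,\dots,t_{L(s)}$, depending only on $s$, such that
\[\psi(u_1\cdots u_s)=u_{t_1}\cdots u_{t_{L(s)}}\]
for all injective words of length $s$.

A vertex mapping to $w'$ contains all $k$ letters of $w'$, so it is an injective word $w$ of length $k$. For $s=k$ the displayed rule is thus a permutation of positions, and $w$ is unique. Consequently every facet with top word $w'$ is the image of a facet with top word $w$. In particular $L:T\to T'$ is a bijection.

Since $2r\ne k$, we have $r\in T'$. Let $s\in T$ satisfy $L(s)=r$, and let $t_1,\dots,t_r$ be the corresponding positions. Every subword of $w'$ of length $r$ equals $\psi(u)$ for some subword $u$ of $w$ of length $s$. It follows that the $t_i$ are distinct, and so $s>r$, because $r\notin T$.

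Now take the subword of $w'$ whose letters are the first $r$ letters of $w$. These letters occupy the first $r$ positions of any subword of $w$ that contains them all. Hence $\{t_1,\dots,t_r\}=[1,r]$. The last $r$ letters of $w$ give, in the same way, $\{t_1,\dots,t_r\}=[s-r+1,s]$. This contradicts $s>r$.
\end{proof}

Thus the equivariant homotopy equivalence suggested in \cite{Su} always exists. Under the hypotheses of (3), however, it is not induced by any equivariant map of posets, whether order-preserving or order-reversing.

\end{document}
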